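\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\title{Homology Fibre Bundles with Ample Canonical Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D06, 14J29, 32S30}

\begin{document}

\begin{abstract}
We construct a projective family of surfaces, with smooth total space and relatively ample canonical class, that is a $\Z[1/3]$-homology fibre bundle but is not smooth. We also give a proper, non-smooth homotopy fibre bundle with smooth total space whose smooth fibres have ample canonical class. This addresses a question of Corr\^ea and Koll\'ar.
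\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to\Delta$ be a proper surjective holomorphic map with connected fibres from a complex manifold to a disc, and suppose that $f$ is smooth away from the fibre $X_0$. We call such an $f$ a \emph{degeneration}, and we allow $\Delta$ to be shrunk, so that in particular $X$ retracts onto $X_0$. When $f$ is smooth it is a differentiable fibre bundle, and all the inclusions $X_t\subset X$ are homotopy equivalences. A degeneration with this last property is called a \emph{homotopy fibre bundle}. If the inclusions induce isomorphisms on homology with coefficients in a ring $R$, it is called an \emph{$R$-homology fibre bundle}.

When $X_0$ has an isolated singular point the Milnor number there is positive, so $f$ is not a homology fibre bundle even for $R=\Q$. Fern\'andez de Bobadilla and Koll\'ar \cite{BK} conjectured that every $\Z$-homology fibre bundle is smooth. This was disproved by Corr\^ea and Koll\'ar \cite{CK}, and the version for homotopy fibre bundles was disproved by Schreieder and Wang \cite{SW} (see also \cite{CKSW}).

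In \cite{CK} one multiplies a degeneration by an abelian variety and passes to a finite quotient, which removes the contribution of the vanishing cycles. The fibres obtained in this way are not of general type, and Corr\^ea and Koll\'ar ask for examples in which the canonical class of the fibres is ample. Our main result is that such examples exist once the prime $3$ is inverted.

\begin{theorem}\label{thm:main}
There is a projective degeneration $f:X\to\Delta$ of relative dimension two with the following properties.
\begin{enumerate}
\item The canonical class of every fibre, including $X_0$, is ample.
\item $f$ is a $\Z[1/3]$-homology fibre bundle.
\item $f$ is not smooth. The fibre $X_0$ is an irreducible normal crossing surface with four double curves and four triple points.
\end{enumerate}
The smooth fibres have $p_g=q=0$ and $K^2=5$.
\end{theorem}

Since $X_0$ is not a topological manifold, $f$ is not a topological fibre bundle. Products with canonically polarized manifolds give examples satisfying (1) and (2) in every relative dimension at least two. The invariants in the theorem are not an accident of the construction: we show in Section \ref{sec:numerical} that no others are possible for a normal crossing degeneration of surfaces.

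\subsection*{Outline of the proof}
We build $X_0$ first and smooth it afterwards. Its normalization is the blowup of $\overline{M}_{0,5}$ at four points, and $X_0$ is obtained by gluing eight rational curves in pairs. The gluing is chosen so that the vanishing cycles along the double curves cancel against those at the triple points. This cancellation is governed by a $4\times4$ matrix of determinant $-3$.

The difficulty lies in the smoothing. For the total space to be smooth, a certain line bundle on the singular locus of $X_0$ has to be trivial. This amounts to five conditions, and the construction has only four parameters. However, among surfaces with a symmetry of order three there remain one parameter and one condition. We compute this condition and find that it has a simple solution. An argument with the Kuranishi map then produces an equivariant smoothing.

\subsection{Integral coefficients}
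The same method applies to a surface with a single triple point, for which no prime needs to be inverted.

\begin{theorem}\label{thm:integral}
There is a degeneration $f:X\to\Delta$ of relative dimension two such that
\begin{enumerate}
\item for $t\ne0$ the fibre $X_t$ is a simply connected projective surface with ample canonical class, $p_g=0$ and $K^2=1$,
\item $f$ is a homotopy fibre bundle, and
\item $f$ is not smooth.
\end{enumerate}
\end{theorem}

Here $f$ is proper but not projective, because $X_0$ contains a curve that is homologous to zero. The map in Theorem \ref{thm:main}, on the other hand, is not a $\Z$-homology fibre bundle. Thus each theorem answers the question of Corr\^ea and Koll\'ar with one qualification. We do not know whether there is a non-smooth $\Z$-homology fibre bundle whose canonical class is ample on all fibres.

\subsection*{Comparison with previous work}
The smoothing theory that we use goes back to Friedman \cite{Friedman}, and Proposition \ref{prop:smoothing} is an equivariant form of his analysis of the first obstruction. The model for $X_0$ in Theorem \ref{thm:main} is the special fibre, in characteristic two, of Mumford's fake projective plane \cite{Mumford}, which is irreducible with seven triple points. Stable surfaces obtained by gluing rational surfaces to themselves have been studied by Franciosi, Pardini and Rollenske \cite{FPR}.

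The dual complex of the singular fibre in Theorem \ref{thm:integral} is the dunce hat. Smoothings of such surfaces were first constructed by Soukhanov \cite{Soukhanov}, and we do not claim that degeneration as new. What we add is that it is a homotopy fibre bundle whose smooth fibres are canonically polarized. We include a short construction so that the proof is complete.

\section{Preliminaries}

\subsection{Gluing}\label{subsec:gluing}
A \emph{normal crossing surface} is a compact reduced complex surface $Y$ whose singularities are locally isomorphic to $\{xy=0\}$ or $\{xyz=0\}$ in $\C^3$. We write $Z$ for its singular locus, $\nu:S\to Y$ for the normalization and $C=\nu^{-1}(Z)$. Then $\cO_S(-C)$ is the conductor ideal and
$$\nu^*K_Y=K_S+C.$$
In particular, if $K_S+C$ is ample then $K_Y$ is ample and $Y$ is projective.

Conversely, let $S$ be a smooth projective surface and $C\subset S$ a nodal curve. We call the points of the normalization of $C$ that lie over nodes the \emph{marked points}. Suppose that this normalization is a disjoint union $A\sqcup B$ and that $\tau:A\to B$ is an isomorphism matching the marked points. Form a graph whose vertices are the nodes, with an arrow from the image of $p$ to the image of $\tau(p)$ for each marked point $p\in A$. Every vertex has valence two, and we assume that every connected component is a triangle.

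Then gluing $A$ to $B$ by $\tau$ gives a normal crossing surface $Y$, with one triple point for each triangle. Indeed, choose a local coordinate on each of the three branches of $Z$ belonging to a triangle. These extend to coordinates $(x,y)$, $(y,z)$, $(z,x)$ at the three nodes, and the three germs of $S$ are glued as the coordinate planes of $\C^3$. The same description shows that a holomorphic family of such data gives a locally trivial deformation of $Y$.

\subsection{The line bundle $\cN$}
The sheaf $\cT^1_Y=\mathcal{E}xt^1(\Omega_Y,\cO_Y)$ is a line bundle on $Z$, and we let $\cN$ be its dual. It is the line bundle denoted $\cO_Z(-Y)$ in \cite[Sections 1 and 2]{Friedman}, and locally it is the tensor product of the restrictions to $Z$ of the ideals of the branches of $Y$ in $\C^3$. So its fibre at a triple point is the tensor product of the cotangent lines of the three branches of $Z$, and its pullback to $A$ is
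\begin{equation}\label{eq:N}
N^*_{A/S}\otimes\tau^*N^*_{B/S}\otimes\cO_A(-\text{marked points}).
\end{equation}
These two descriptions are related by identifying the conormal line of one branch of $C$ at a node with the cotangent line of the other branch.

In our examples every component of $A$ will be a \emph{marked line}, by which we mean $\P^1$ with three marked points. We compute with \eqref{eq:N} by means of the following device.

\begin{definition}\label{def:weights}
Represent the three points of a marked line by vectors $w_1,w_2,w_3\in\C^2$ with $w_1+w_2+w_3=0$. Let $\xi_1,\xi_2,\xi_3$ be non-zero vectors in the fibres at these points of a line bundle of degree $d$. After choosing an isomorphism with $\cO(d)$, each $\xi_a$ is a homogeneous function of degree $d$ on $\C^*w_a$. We call the numbers $\xi_a(w_a)$ the \emph{weights} of the $\xi_a$.
\end{definition}

Up to a common factor the weights are independent of all choices, are preserved by isomorphisms of marked lines, and multiply under tensor products. When $d=0$ they are the values of the $\xi_a$ in a global trivialization.

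\subsection{Vector fields}
\begin{lemma}\label{lem:H2}
Let $Y$ be obtained by gluing as above, and suppose that every component of $A$ is a marked line. If $H^0(S,\Omega_S(\log C)\otimes K_S)=0$ then $H^2(Y,T_Y)=0$. If $S$ is a blowup of a del Pezzo surface of degree at most $5$ then $H^0(Y,T_Y)=0$.
\end{lemma}
\begin{proof}
By Serre duality $H^2(T_S(-\log C))=0$. The quotient of $T_S(-\log C)$ by $T_S\otimes\cO_S(-C)$ is the sheaf of vector fields on $A\sqcup B$ vanishing at the marked points. This is $\cO(-1)$ on each component, so $H^2(T_S\otimes\cO_S(-C))=0$. Since $\cO_S(-C)$ is the conductor, $\nu_*(T_S\otimes\cO_S(-C))$ is a subsheaf of $T_Y$. The quotient is supported on a curve, and the first statement follows.

A vector field on $Y$ lifts to $S$ and descends to the del Pezzo surface, whose automorphism group is finite. This gives the second statement.
\end{proof}

\section{Two criteria}

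We separate the proofs into a topological part and a deformation-theoretic part. Neither of the two statements in this section requires $Y$ to be projective. We write $e(\cdot)$ for the topological Euler characteristic.

\subsection{Cancellation of vanishing cycles}\label{subsec:cancel}
Let $f:X\to\Delta$ be a degeneration whose fibre $X_0=Y$ is a normal crossing surface, and let $\kk$ be a field. Let $\Phi$ be the complex of vanishing cycles on $Y$, indexed so that
$$\mathbb H^i(Y,\Phi)=H^{i+1}(X,X_t;\kk)\quad\text{for }t\neq0.$$
The stalks of its cohomology sheaves $\cH^i$ are the reduced cohomology groups of the Milnor fibres. These fibres have the homotopy type of a circle at a double point and of a $2$-torus at a triple point. Their first cohomology is generated by the logarithmic differentials of the equations of the branches of $Y$, with the single relation that the sum is zero. Hence
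$$\cH^0=0\quad\text{and}\quad\cH^1\cong\nu_*\kk/\kk.$$

\begin{proposition}\label{prop:cancel}
The degeneration $f$ is a $\kk$-homology fibre bundle if and only if $e(Z)=0$ and $H^0(Y,\nu_*\kk/\kk)=0$.
\end{proposition}
\begin{proof}
We have $\mathbb H^i(\Phi)=0$ for $i\le0$ and $\mathbb H^1(\Phi)=H^0(\cH^1)$. The reduced Euler characteristic of the Milnor fibre is $-1$ at every point of $Z$, so the Euler characteristic of $\mathbb H^*(\Phi)$ is $-e(Z)$. Thus the two conditions are necessary.

As $X$ is a smooth threefold and vanishing cycles commute with Verdier duality \cite{Massey}, the complex $\Phi[2]$ is self-dual. So $\mathbb H^i(\Phi)$ is dual to $\mathbb H^{4-i}(\Phi)$. If $H^0(\cH^1)=0$ then only $\mathbb H^2(\Phi)$ can be non-zero, and if also $e(Z)=0$ then it vanishes too.
\end{proof}

When $Y$ is obtained by gluing, a section of $\nu_*\kk/\kk$ is determined by the difference of its values on the two sheets along $Z$. In this way $H^0(Y,\nu_*\kk/\kk)$ is the space of locally constant functions $a:A\to\kk$ such that for each triangle
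\begin{equation}\label{eq:triangle}
\pm a(p_1)\pm a(p_2)\pm a(p_3)=0.
\end{equation}
Here $p_1,p_2,p_3$ are the marked points giving its arrows, and the signs record their directions around the triangle.

\subsection{Equivariant smoothing}
Let $G$ be a finite group acting on a normal crossing surface $Y$.

\begin{definition}
We say that $(Y,G)$ \emph{has property (S)} if the following hold.
\begin{enumerate}[label=(S\arabic*)]
\item $H^0(Y,T_Y)=H^2(Y,T_Y)=0$.
\item $\cN$ has a $G$-invariant nowhere vanishing section.
\item There is a $G$-equivariant locally trivial deformation of $Y$ over a smooth germ $(M,0)$ on which $G$ acts trivially, with singular locus $Z\times M$, such that the derivative
$$T_0M\to H^1(Z,\cO_Z)^G$$
of the class of $\cN$ in $\Pic(Z)$ is an isomorphism.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:smoothing}
If $(Y,G)$ has property (S) then $Y$ is the fibre $X_0$ of a degeneration.
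\end{proposition}
\begin{proof}
{\bf Step 1:} Since $Y$ is a reduced local complete intersection, its tangent and obstruction spaces are $\Ext^i:=\Ext^i(\Omega_Y,\cO_Y)$ for $i=1,2$. By (S1) and the local-to-global spectral sequence, $\Ext^1\to H^0(\cT^1_Y)$ is surjective and $\Ext^2\to H^1(\cT^1_Y)$ is injective. Put
$$U=(\Ext^1)^G\quad\text{and}\quad O=(\Ext^2)^G.$$
By (S2) there is a $w\in U$ mapping to a nowhere vanishing section of $\cT^1_Y$, and
$$\dim O\le\dim H^1(Z,\cO_Z)^G=\dim M.$$

The Kuranishi space of $Y$ is the zero locus of a holomorphic germ $\Ext^1\to\Ext^2$ with no constant or linear term \cite{Palamodov}. It is universal as $H^0(T_Y)=0$, so $G$ acts on it. After linearizing this action and choosing a $G$-stable space of minimal generators for the ideal, we may take the germ to be equivariant (compare \cite{Rim}). The fixed locus $D$ is therefore the zero locus of a germ
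$$\Theta:U\to O,\qquad\Theta(u)=\theta(u,u)+\text{higher order terms},$$
where $\theta$ is symmetric and bilinear.

The family in (S3) gives a map $M\to D$. Let $\kappa:T_0M\to U$ be its derivative. As $M$ is smooth, $\theta(\kappa v,\kappa v')=0$ for all $v,v'$. As the family is locally trivial, $\kappa v$ maps to zero in $H^0(\cT^1_Y)$.\smallskip

{\bf Step 2:} We claim that the map $T_0M\to O$ given by $v\mapsto\theta(\kappa v,w)$ is an isomorphism.

It is enough to prove injectivity. If $\theta(\kappa v,w)=0$ then $\epsilon\kappa v+\delta w$ is a point of $D$ with values in $\C[\epsilon,\delta]/(\epsilon^2,\delta^2)$. We regard the resulting family as a first order deformation, in the direction $\delta$, of the locally trivial family $Y_\epsilon$ over $\C[\epsilon]/(\epsilon^2)$ determined by $v$. As such it defines a section of the relative $\cT^1$ of $Y_\epsilon$. This section reduces modulo $\epsilon$ to the image of $w$, so it vanishes nowhere. Thus $\cN$ stays trivial to first order in the direction $v$, and $v=0$ by (S3).\smallskip

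{\bf Step 3:} We have $\theta(w+\kappa v,w+\kappa v)=\theta(w,w)+2\theta(\kappa v,w)$. So by Step 2 we may replace $w$ by some $w+\kappa v$ and assume that $\theta(w,w)=0$. The holomorphic map
$$\Psi(t,v)=t^{-2}\,\Theta\bigl(t(w+\kappa v)\bigr)$$
then satisfies $\Psi(0,v)=2\theta(\kappa v,w)$. By the implicit function theorem there is a holomorphic $v(t)$ with $v(0)=0$ and $\Psi(t,v(t))=0$.

Hence $t\mapsto t(w+\kappa v(t))$ is a curve in $D$ with tangent vector $w$. Since $w$ generates $\cT^1_Y$ at every point of $Z$, the family over this curve is given near $Z$ by equations $xy=t\cdot(\text{unit})$ or $xyz=t\cdot(\text{unit})$. So its total space and its nearby fibres are smooth.
\end{proof}

\section{A surface with four triple points and the proof of Theorem \ref{thm:main}}

Throughout this section $(ijkl)$ denotes an \emph{even} permutation of $(1234)$. We use the following notation.

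\begin{itemize}
\item $\Sigma=\overline M_{0,5}$ is the del Pezzo surface of degree $5$ and $\pi:\Sigma\to\overline M_{0,4}$ is the universal curve. Concretely, $\Sigma$ is the blowup of $\P^2$ at four general points and $\pi$ is the pencil of conics through them. The exceptional curves are the four tautological sections $\bar\sigma_i$, and $F$ denotes a general fibre.
\item If $s$ is an affine coordinate on a smooth fibre taking the value $s_i$ on $\bar\sigma_i$, we put $\ell_{ij}=(s_i-s_j)(s_k-s_l)$. Then $\ell_{ij}=\ell_{ji}=\ell_{kl}$. Writing $\ell_a=\ell_{a4}$, these functions identify $\overline M_{0,4}$ with the line $\P(V)$, where
$$V=\{(\ell_1,\ell_2,\ell_3)\in\C^3:\ell_1+\ell_2+\ell_3=0\}.$$
The singular fibres lie over $\ell_1\ell_2\ell_3=0$.
\item $b_1,\ldots,b_4\in V$ represent four distinct points over which $\pi$ is smooth. We set $[b,b']=\ell_1(b)\ell_2(b')-\ell_2(b)\ell_1(b')$ and $[ij]=[b_i,b_j]$.
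\item $S$ is the blowup of $\Sigma$ at the four points $\bar\sigma_i\cap\pi^{-1}(b_i)$. The strict transforms of $\bar\sigma_i$ and $\pi^{-1}(b_i)$ are $\sigma_i$ and $F_i$, so $\sigma_i^2=-2$ and $F_i^2=-1$.
\item $C=\sum_i\sigma_i+\sum_iF_i$. Its nodes are the twelve points $\sigma_i\cap F_j$ with $i\ne j$, and each component is a marked line.
\end{itemize}

\begin{definition}
Let $\tau:\sigma_i\to F_i$ be the isomorphism such that
$$\tau(\sigma_i\cap F_j)=\sigma_k\cap F_i\quad\text{for all }(ijkl),$$
and let $Y=Y(b_1,\ldots,b_4)$ be the surface obtained by gluing $A=\bigsqcup\sigma_i$ to $B=\bigsqcup F_i$ by $\tau$.
\end{definition}

For each $l$ the nodes $\sigma_i\cap F_j$, $\sigma_k\cap F_i$, $\sigma_j\cap F_k$ form a directed triangle, which gives a triple point $P_l$. So $Y$ is a normal crossing surface. Its singular locus consists of four rational curves $Z_i$, and $Z_i$ passes through $P_l$ exactly when $l\neq i$.

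\subsection{Basic properties of $Y$}

\begin{lemma}\label{lem:ample}
$K_Y$ is ample and $K_Y^2=5$.
\end{lemma}
\begin{proof}
Put $L=K_S+C$. On $\Sigma$ we have $2K_\Sigma+\sum\bar\sigma_i\sim-3F$. It follows that $2K_S+C\sim F$, that is,
$$2L\sim C+F.$$
By adjunction $L$ has degree $1$ on each of the eight components of $C$, and $L\cdot F=2$. Thus $2L^2=8+2$. Any other irreducible curve either dominates the base of $\pi$, or is a component of a fibre and meets some $\sigma_i$. So $L$ is positive on it, and the Nakai--Moishezon criterion applies.
\end{proof}

\begin{lemma}[S1]\label{lem:S1}
$H^0(Y,T_Y)=H^2(Y,T_Y)=0$.
\end{lemma}
\begin{proof}
On a general fibre there is an exact sequence
$$0\to\cO_F\to\Omega_S(\log C)|_F\to\Omega_F(\log(C\cap F))\cong\cO_F(2)\to0.$$
Its class is the Kodaira--Spencer class of the universal family of $4$-pointed lines, which is non-zero. So the middle term is $\cO_F(1)^{\oplus2}$. As $K_S\cdot F=-2$, every section of $\Omega_S(\log C)\otimes K_S$ vanishes on a general fibre and hence is zero. Now use Lemma \ref{lem:H2}.
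\end{proof}

\subsection{Computation of $\cN$}

A pair $i\ne l$ determines the even permutation $(ijkl)$, and we put
\begin{equation}\label{eq:W}
W_{il}=\ell_{ij}(b_j)\,\ell_{ik}(b_i)\,\frac{[kl]}{[il][jk]}.
\end{equation}
Observe that this is unchanged when any one of $b_1,\ldots,b_4$ is rescaled.

\begin{proposition}\label{prop:N}
There are generators $\xi_l$ of the fibres of $\cN$ at the $P_l$, and nowhere vanishing sections $n_i$ of $\cN|_{Z_i}$, such that
$$\xi_l=W_{il}\,n_i(P_l)\quad\text{for all }i\neq l.$$
\end{proposition}
\begin{proof}
Let $u_{ijkl}$ be the coordinate on $\P(V)$ with values $0,1,\infty$ at $b_j,b_k,b_l$. Let $v_{ijkl}$ be the coordinate on the fibres of $\pi$ with values $0,1,\infty$ on $\bar\sigma_i,\bar\sigma_l,\bar\sigma_k$. These are local coordinates on $S$ at the node $\sigma_i\cap F_j$, where they cut out $F_j$ and $\sigma_i$ respectively. The map $\tau$ identifies $u_{ijkl}|_{\sigma_i}$ with $v_{kijl}|_{F_i}$. The three branches of $Z$ at $P_l$ have coordinates $u_{ijkl}$, $u_{jkil}$, $u_{kijl}$, and we let $\xi_l$ be the tensor product of their differentials.

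Now fix $i$. The three factors in \eqref{eq:N} have degrees $2$, $1$ and $-3$ on $\sigma_i$, so $\cN|_{Z_i}$ is trivial. At the marked point $\sigma_i\cap F_j$ we have
$$\xi_l=dv_{ijkl}\otimes du_{kijl}\otimes du_{ijkl}.$$
We compute the weights of each factor as $(j,k,l)$ is permuted cyclically, ignoring common constants.\smallskip

{\bf First factor:} On a smooth fibre, at the point $s=s_i$,
$$dv_{ijkl}=\frac{s_k-s_l}{(s_i-s_k)(s_i-s_l)}\,ds=\frac{\ell_{ij}\,ds}{(s_i-s_j)(s_i-s_k)(s_i-s_l)}.$$
The function $v_{ijkl}$ is the morphism $\overline M_{0,5}\to\P^1$ that forgets the $j$-th point. So the three differentials are regular sections of $N^*_{\bar\sigma_i/\Sigma}\cong\cO(1)$, and by the formula we can choose this isomorphism so that $dv_{ijkl}=\ell_{ij}$. On $S$ these sections acquire an extra zero over $b_i$, and become the quadratic forms $\ell_{ij}(b)[b_i,b]$. Since $[kl]b_j+[lj]b_k+[jk]b_l=0$, the weights are
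$$\ell_{ij}(b_j)\,[ij]\,[kl]^2.$$

{\bf Second factor:} We have $u_{kijl}=[b,b_i][jl]/([b,b_l][ji])$. So $du_{kijl}$ is $[ik][lj]$ times a cotangent vector $\eta$ of $\P(V)$ at $b_i$ that is the same for the three permutations. The pullback of $\eta$ is a section of $N^*_{F_i/S}\cong\cO(1)$ that vanishes at the point $s=s_i$, where the blowup took place. The marked point $\sigma_k\cap F_i$ is represented by $(s_l-s_j)(s_k,1)$, and these three vectors add up to zero. Thus $\eta$ has weights $(s_i-s_k)(s_l-s_j)$, which are proportional to $\ell_{ik}(b_i)$. The weights of the second factor are therefore
$$\ell_{ik}(b_i)\,[ik]\,[lj].$$

{\bf Third factor:} Let $w_1,w_2,w_3$ be as in Definition \ref{def:weights}. Division by the cubic form $\prod_a[b,w_a]$ identifies $\cO(-\text{marked points})$ with $\cO(-3)$. The linear map that permutes the $w_a$ cyclically has determinant $1$, so it preserves this cubic form, and it permutes the three coordinates $u_{ijkl}$. Hence the three weights are equal.\smallskip

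We multiply these weights and divide by $[ij][kl]\cdot[ik][lj]\cdot[il][jk]$, which is invariant under cyclic permutation of $(j,k,l)$. The result is \eqref{eq:W}.
\end{proof}

\subsection{The symmetric surfaces}
Let $g$ be the automorphism of $\Sigma$ that relabels the marked points by the cycle $(123)$. It acts on $V$ by $g(\ell_1,\ell_2,\ell_3)=(\ell_3,\ell_1,\ell_2)$ and preserves the bracket. Fix a primitive cube root of unity $\omega$. For $y\in\C\setminus\{0,-1,\omega,\omega^2\}$ put $z=-1-y$ and
$$b_1=(1,y,z),\quad b_2=(z,1,y),\quad b_3=(y,z,1),\quad b_4=(1,\omega,\omega^2).$$
With $h=1+y+y^2=(y-\omega)(y-\omega^2)$ we find
$$[12]=[23]=[31]=h,\qquad[a4]=\omega^{a-1}(\omega-y)\quad\text{for }a=1,2,3.$$
These are non-zero, so we obtain a surface $Y_y$. The map $g$ permutes $b_1,b_2,b_3$ and fixes the point represented by $b_4$. As $(123)$ is even, $g$ also respects the gluing. Thus $G=\langle g\rangle$ acts on $Y_y$.

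\begin{lemma}[S2, S3]\label{lem:S23}
For $y=-\omega$ the pair $(Y_y,G)$ satisfies (S2) and (S3).
\end{lemma}
\begin{proof}
The numbers $W_{il}$ are unchanged when $(123)$ is applied to both indices. So they are all obtained from the four permutations $(1234)$, $(4321)$, $(2143)$ and $(3412)$, for which \eqref{eq:W} gives
$$W_{14}=\frac{\omega^2y^2}{h},\qquad W_{41}=\frac{-\omega}{\omega-y},\qquad W_{23}=\frac{-\omega^2z}{h},\qquad W_{32}=\frac{\omega^2z}{\omega-y}.$$
In particular
\begin{equation}\label{eq:mu}
\frac{W_{13}W_{24}}{W_{23}W_{14}}=\frac{W_{32}}{W_{23}}=y-\omega^2.
\end{equation}

For $y=-\omega$ the right hand side is $1$, so all the $W_{il}$ with $i,l\le3$ are equal to $W_{23}$. Then by Proposition \ref{prop:N} the sections $n_1$, $n_2$, $n_3$ and $(W_{41}/W_{23})n_4$ agree at the triple points, and they trivialize $\cN$. The group $G$ acts on this section through a character. It fixes $P_4$ and $\xi_4$, so the character is trivial. This is (S2).

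The curve $Z$ does not vary with $y$, and $H^1(Z,\cO_Z)$ is the first cohomology of the incidence graph of the $Z_i$ and the $P_l$. The quotient of this graph by $G$ is connected with four vertices and four edges. So $H^1(Z,\cO_Z)^G$ has dimension one. The left hand side of \eqref{eq:mu} is the holonomy of $\cN$ around the cycle $Z_1,P_3,Z_2,P_4$, and its derivative with respect to $y$ is non-zero. Hence the family $Y_y$ satisfies (S3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $Y=Y_{-\omega}$. By Lemmas \ref{lem:S1} and \ref{lem:S23} and Proposition \ref{prop:smoothing} there is a degeneration $f:X\to\Delta$ with $X_0=Y$. By Lemma \ref{lem:ample}, after shrinking $\Delta$ the class $K_X$ is $f$-ample, so $f$ is projective and $K_{X_t}^2=5$. This proves (1) and (3).

We have $e(Z)=4(2-3)+4=0$. Since the triangles are directed, the equations \eqref{eq:triangle} read
$$\sum_{i\neq l}a_i=0\quad\text{for }l=1,\ldots,4.$$
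This system has determinant $-3$. By Proposition \ref{prop:cancel}, $f$ is a $\kk$-homology fibre bundle exactly when the characteristic of $\kk$ is not $3$. The finitely generated group $H_*(X,X_t;\Z)$ is therefore a non-zero finite $3$-group, which proves (2).

Finally, $S$ is simply connected and $H^0(Y,\nu_*\Q/\Q)=0$, so $b_1(X_t)=b_1(Y)=0$. Also $e(X_t)=e(Y)=e(S)-e(C)=11-4=7$. Noether's formula gives $\chi(\cO_{X_t})=1$, and hence $p_g=q=0$. \qed

\section{A surface with one triple point and the proof of Theorem \ref{thm:integral}}

For $\alpha,\beta\in\C^*$ consider the surface $\bar S\subset\P(1,1,2,3)$, with coordinates $r,s,x,y$, given by
$$y^2=x^3+(r^2+s^2)x^2+rs(\alpha r^4+\beta s^4)+r^2s^2Q,$$
where $Q$ is a general form of weighted degree $2$. It is smooth along $rs=0$ by inspection and elsewhere by Bertini's theorem, so it is a del Pezzo surface of degree $1$.

The anticanonical curves $\bar C_1=\{r=0\}$ and $\bar C_2=\{s=0\}$ are both copies of the nodal cubic $y^2=x^3+x^2$. We normalize them using $m=y/x$. Then $m=\pm1$ lie over the node, and $m=\infty$ is the one point where the two curves meet, which they do transversally.

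Let $S$ be the blowup of $\bar S$ at the point $m=0$ of $\bar C_2$. Write $E$ for the exceptional curve and $C=C_1+C_2$ for the strict transform of $\bar C_1+\bar C_2$, so that
$$-K_S\sim C_2,\qquad K_S+C\sim C_1,\qquad E\sim C_1-C_2.$$
We glue the normalization $A$ of $C_1$ to the normalization $B$ of $C_2$ by the map $\tau$ that sends $(1,-1,\infty)$ to $(\infty,1,-1)$. The three nodes of $C$ form one triangle, with two arrows going one way around it and one the other way. Let $Y$ be the resulting surface. Its singular locus $Z$ is $\P^1$ with three points identified.

\begin{lemma}\label{lem:dunce}
For a suitable choice of $(\alpha,\beta)$ the surface $Y$, with the trivial group, has property (S).
\end{lemma}
\begin{proof}
The classes of $C_1$ and $C_2$ are independent and $S$ is rational, so the residue sequence gives $H^0(\Omega_S(\log C))=0$. As $-K_S$ is effective, (S1) follows from Lemma \ref{lem:H2}.

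We use the coordinates $m-1$, $m+1$ and $1/m$ at the marked points of $A$ to fix a generator $\xi$ of $\cN$ at the triple point, and determine how its weights depend on the parameters. The rational section $d(r/s)$ of $N^*_{A/S}$ has simple zeros at $m=\pm1$ and a simple pole at $m=\infty$. We use it to identify this bundle with $\cO(1)$.

Near the node of $C_1$ we may put $s=1$ and take $(x,y)$ as coordinates on $S$. Along $C_1$ we then have
$$\beta\,dr=d(y^2-x^2-x^3).$$
So a fixed conormal vector at $m=\pm1$ has weight a constant times $\beta$. Near $C_1\cap C_2$ we have coordinates $r'=rx/y$ and $s'=sx/y$. These restrict to $1/m$ on $C_2$ and $C_1$ respectively, and $r/s=r'/s'$. So the weight at $m=\infty$ is constant.

Thus, up to constants independent of $\alpha$, $\beta$ and $Q$, the first factor of \eqref{eq:N} has weights $(\beta,\beta,1)$ at $(1,-1,\infty)$. The same argument applies to $d(s/r)$ on $B$, which has one more zero at $m=0$. It gives $(\alpha,\alpha,1)$, which becomes $(1,\alpha,\alpha)$ after pulling back by $\tau$. The weights of the third factor are constant. So $\cN$ has degree $1+2-3=0$, and its class in $\Pic^0(Z)=(\C^*)^3/\C^*$ is
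$$(c_1\beta:c_2\alpha\beta:c_3\alpha)$$
for some non-zero constants $c_i$. This is an isomorphism of varieties $(\C^*)^2\to\Pic^0(Z)$. We choose $(\alpha,\beta)$ so that $\cN$ is trivial, and then choose $Q$. Now (S2) holds, and letting $(\alpha,\beta)$ vary gives (S3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
By Lemma \ref{lem:dunce} and Proposition \ref{prop:smoothing} there is a degeneration with $X_0=Y$, and it is not smooth.\smallskip

{\bf (2)} We have $e(Z)=0$, and \eqref{eq:triangle} reads $a+a-a=0$. So by Proposition \ref{prop:cancel}, $f$ is a homology fibre bundle over every field and hence over $\Z$. By Whitehead's theorem it remains to show that $Y$ and $X_t$ are simply connected.

A covering space of $Y$ is trivial over $S$, so it is determined by the permutation $a$ that glues the sheets along $Z$. The triple point imposes $a^2=a$, so the covering is trivial.

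Next consider the collapsing map $X_t\to Y$ of a normal crossing degeneration \cite{Clemens}. It is a homeomorphism over $Y\setminus Z=S\setminus C$, and its other fibres are circles and a $2$-torus. The fundamental groups of these fibres are generated by loops that are freely homotopic in $X_t$ to a meridian of $C_2$ in $S\setminus C$. The curve $E\cong\P^1$ meets $C$ transversally in a single point, which lies on $C_2$, so this meridian is null-homotopic. Hence every covering space of $X_t$ is trivial along the fibres and descends to $Y$. So $X_t$ is simply connected too.\smallskip

{\bf (1)} We have $K_{X_t}^2=C_1^2=1$, so $X_t$ is projective \cite[IV.6]{BHPV}. Moreover $e(X_t)=e(S)-e(C)=11$, so $\chi(\cO_{X_t})=1$ and $p_g=0$.

Gluing $\bar S$ by the same map $\tau$ gives a normal crossing surface $\bar Y$, and $K_{\bar Y}$ is ample since it pulls back to $-K_{\bar S}$. The map $\rho:Y\to\bar Y$ contracts $E$. Because $K_S+C$ is the pullback of $K_{\bar S}+\bar C_1+\bar C_2$, the natural identification $K_Y=\rho^*K_{\bar Y}$ holds outside a finite set, and hence everywhere. The quotient $\nu_*\cO_S/\cO_Y=\nu_*\cO_C/\cO_Z$ is the same for $Y$ and for $\bar Y$, so $R\rho_*\cO_Y=\cO_{\bar Y}$.

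It follows that for large $N$ we have $H^1(Y,NK_Y)=0$, and that $|NK_Y|$ is free and defines $\rho$. These sections extend to $X$, so after shrinking $\Delta$ the line bundle $NK_X$ defines a morphism over $\Delta$.

Let $E'\subset X$ be a neighbourhood that retracts onto $E$. By semicontinuity of fibre dimension, for small $t$ any curve in $X_t$ contracted by this morphism lies in $E'$. Its class in $H_2(X,\Z)$ is then a multiple of $[E]$. But $[E]=0$, because $E\sim C_1-C_2$ and both $C_1$ and $C_2$ map birationally onto $Z$. By (2) the curve would be homologous to zero in $X_t$, which is impossible on a projective surface. So no curve in $X_t$ is contracted for $t\neq0$, and $K_{X_t}$ is ample.
\end{proof}

\section{The numerical type}\label{sec:numerical}

We finish by showing that the invariants in Theorem \ref{thm:main} are forced. The main constraint comes from the Hodge index theorem.

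\begin{proposition}
Let $f:X\to\Delta$ be a $\Q$-homology fibre bundle such that $K_X$ is $f$-ample and $X_0=Y$ is a singular normal crossing surface. Then $Y$ has exactly four triple points, and the smooth fibres have $p_g=q=0$ and $K^2=5$.
\end{proposition}
\begin{proof}
Since $b_4(Y)=1$, the surface $S$ is connected. Let $T$ be the number of triple points and $n:\tilde Z\to Z$ the normalization. The two sheets of $Y$ define a rank one local system $\Lambda$ on $\tilde Z$, and in the notation of Section \ref{subsec:cancel} there is an exact sequence
$$0\to\cH^1\to n_*\Lambda\to\Q^T\to0.$$
As $\mathbb H^*(\Phi)=0$, the hypercohomology spectral sequence gives $H^0(\cH^1)=H^1(\cH^1)=0$. So $H^1(\Lambda)=0$ and $\dim H^0(\Lambda)=T$. This means that $\tilde Z$ has exactly $T$ rational components and that any other component is elliptic.

On a component of genus $g$ with $k$ points over triple points, $K_Y$ has degree $2g-2+k>0$. There are $3T$ such points in all. So each rational component has three of them and there are no elliptic components. In particular $T\ge1$.

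Thus $C$ has $2T$ rational components, and $L=K_S+C$ has degree $1$ on each. Since $X$ is smooth, $\cN$ is trivial. So by \eqref{eq:N} the degrees of the normal bundles of two glued components add up to $-3$, and adjunction gives $K_S\cdot C=-T$. With $d=L^2=K_{X_t}^2$ we obtain
$$L\cdot C=2T,\qquad C^2=3T,\qquad K_S^2=d-T,\qquad K_S\cdot L=d-2T.$$
The Hodge index theorem applied to $L$ and $C$ gives $3d\le4T$. Hence $K_S\cdot L<0$, so $S$ is birationally ruled and $\chi(\cO_S)\le1$.

As $e(X_t)=e(S)-T$, Noether's formula shows that $\chi(\cO_{X_t})=\chi(\cO_S)$. Both are therefore equal to $1$, the surface $S$ is rational, and $d\le9$ by the Bogomolov--Miyaoka--Yau inequality. Since $H^0(\cH^1)=0$ and $b_1(S)=0$ we have $b_1(X_t)=b_1(Y)=0$, so $p_g=q=0$.

Now $K_S^2\le d/4<8$, so every $K_S$-negative extremal ray is spanned by a $(-1)$-curve. Thus $K_S+L$ is nef, and $(K_S+L)^2=4d-5T\ge0$. This leaves
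$$(T,d)\in\{(3,4),\,(4,5),\,(6,8),\,(7,9)\}.$$
If $3d=4T$ then $C$ is numerically equivalent to $\frac32L$, which is impossible because $L$ has degree $1$ on a curve. If $d=9$ then the smooth fibres are ball quotients, hence rigid and all isomorphic. By uniqueness of stable limits \cite{KSB}, $Y$ would then be smooth. So $(T,d)=(4,5)$.
\end{proof}

\begin{thebibliography}{BHPV04}

\bibitem[BHPV04]{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, second ed., Springer, Berlin, 2004.

\bibitem[Cle77]{Clemens}
C.~H.~Clemens, \emph{Degeneration of K\"ahler manifolds}, Duke Math. J. \textbf{44} (1977), 215--290.

\bibitem[CK26]{CK}
M.~Corr\^ea and J.~Koll\'ar, \emph{Homology fiber bundles of varieties, that are not topological fiber bundles}, arXiv:2607.05603.

\bibitem[CKSW26]{CKSW}
M.~Corr\^ea, J.~Koll\'ar, S.~Schreieder and B.~Wang, \emph{Invisible singularities in complex algebraic geometry}, arXiv:2608.10973.

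\bibitem[FK12]{BK}
J.~Fern\'andez de Bobadilla and J.~Koll\'ar, \emph{Homotopically trivial deformations}, J. Singul. \textbf{5} (2012), 85--93.

\bibitem[FPR15]{FPR}
M.~Franciosi, R.~Pardini and S.~Rollenske, \emph{Computing invariants of semi-log-canonical surfaces}, Math. Z. \textbf{280} (2015), 1107--1123.

\bibitem[Fri83]{Friedman}
R.~Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. (2) \textbf{118} (1983), 75--114.

\bibitem[KSB88]{KSB}
J.~Koll\'ar and N.~I.~Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. \textbf{91} (1988), 299--338.

\bibitem[Mas16]{Massey}
D.~B.~Massey, \emph{Natural commuting of vanishing cycles and the Verdier dual}, Pacific J. Math. \textbf{284} (2016), 431--437.

\bibitem[Mum79]{Mumford}
D.~Mumford, \emph{An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$}, Amer. J. Math. \textbf{101} (1979), 233--244.

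\bibitem[Pal76]{Palamodov}
V.~P.~Palamodov, \emph{Deformations of complex spaces}, Russian Math. Surveys \textbf{31} (1976), no.~3, 129--197.

\bibitem[Rim80]{Rim}
D.~S.~Rim, \emph{Equivariant $G$-structure on versal deformations}, Trans. Amer. Math. Soc. \textbf{257} (1980), 217--226.

\bibitem[SW26]{SW}
S.~Schreieder and B.~Wang, \emph{Zeros of one-forms and the topology of algebraic maps}, arXiv:2607.15102.

\bibitem[Sou19]{Soukhanov}
L.~Soukhanov, \emph{Non-collapsible dual complexes and fake del Pezzo surfaces}, arXiv preprint, 2019.

\end{thebibliography}

\end{document}
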